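\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,microtype}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\PSLk}{\mathrm{PSL}^{(k)}}
\newcommand{\rott}{\widetilde{\mathrm{rot}}}
\newcommand{\boldhead}[1]{\par\bigskip\noindent\textbf{#1}\par\nobreak\noindent\ignorespaces}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\euler}{e}

\title{A short proof of Mann's theorem on components of\\ spaces of surface group representations}
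\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K.~Mann proved that if $k>1$ divides $2g-2$, then the actions of a genus $g$ surface group on the circle with Euler number $\frac{2g-2}{k}$ fall into at least $k^{2g}+1$ connected components. We give a short proof of this bound, and of the theorem behind it: the component of a lifted Fuchsian action is a single semi-conjugacy class.

The main step attaches to each perturbed action an equivariant function that increases along the geodesic flow. Evaluating this function along a closed geodesic, once in each direction, determines the corresponding rotation number.
\end{abstract}

\section{Introduction}

Fix $g\geq 2$, and write $\Gamma_g$ for the fundamental group of a closed oriented surface of genus $g$. For a subgroup $G$ of $\Homeo_+(S^1)$, a point of $\Hom(\Gamma_g,G)$ can be viewed either as an action on the circle or as a flat circle bundle over the surface. One would like to know when two such objects lie in the same connected component. They must have the same Euler number $\euler(\rho)$, and the problem is to find what else is required.

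\boldhead{Lie groups: known results}
Let $\PSLk$ be the group of lifts of elements of $\PSL(2,\R)$ to the $k$-fold cover of the circle. We call a representation $\Gamma_g\to\PSLk$ \emph{geometric} if its projection to $\PSL(2,\R)$ is faithful and has discrete image.

\begin{theorem}[Goldman \cite{Goldman}; the inequality is Milnor's \cite{Milnor}]\label{goldman}
Let $k\geq 1$.
\begin{enumerate}[a)]
\item Every $\rho:\Gamma_g\to\PSLk$ has $|\euler(\rho)|\leq\frac{2g-2}{k}$, with equality exactly when $\rho$ is geometric.
\item Suppose that two such representations have the same Euler number. If they are not geometric, they belong to one component of $\Hom(\Gamma_g,\PSLk)$. If they are geometric, they belong to one component exactly when they give the standard generators the same rotation numbers.
\end{enumerate}
\end{theorem}

\boldhead{Non-Lie groups}
Bowden \cite{Bowden} showed that Goldman's components remain distinct among actions by smooth diffeomorphisms. For homeomorphisms, Mann \cite{Mann} proved the following three theorems, which are the ones we reprove.

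\begin{theorem}[\textbf{Lower bound}]\label{main}
If $k>1$ divides $2g-2$, then the Euler number takes the value $\frac{2g-2}{k}$ on at least $k^{2g}+1$ components of $\Hom(\Gamma_g,\Homeo_+(S^1))$. Moreover, for every $k\geq1$, distinct components of $\Hom(\Gamma_g,\PSLk)$ are contained in distinct components of $\Hom(\Gamma_g,\Homeo_+(S^1))$.
\end{theorem}

\begin{theorem}[\textbf{Rotation number rigidity}]\label{rotrig}
Suppose that $\rho_0:\Gamma_g\to\PSLk$ has $|\euler(\rho_0)|=\frac{2g-2}{k}$, and let $X$ be its component in $\Hom(\Gamma_g,\Homeo_+(S^1))$. Then $\rot(\rho(\gamma))=\rot(\rho_0(\gamma))$ for all $\rho\in X$ and $\gamma\in\Gamma_g$.
\end{theorem}

\begin{theorem}[\textbf{Representation rigidity}]\label{semiconj}
In the setting of Theorem \ref{rotrig}, $X$ equals the semi-conjugacy class of $\rho_0$.
\end{theorem}

For $k=1$, rigidity follows from earlier work of Matsumoto \cite{Mat87}. We know of four proofs for general $k$. Mann's analyzes products of commutators with the algorithm of Calegari and Walker \cite{CW}. Matsumoto's \cite{Mat16} builds partitions of the circle for subgroups of $\Gamma_g$ and combines them. Bowden and Mann \cite{BM} straighten quasi-geodesics in a suspension foliation. Mann, Manning and Weisman \cite{MMW} code boundary points by an automaton, show that codings track geodesic rays, and compare two codings of one point by a uniform contraction lemma; see \cite{Kim} for a recent extension of their local theorem. The last two proofs are applications of much more general results, which we do not recover.

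The closest to our argument is that of \cite{MMW}. As there and in \cite{Mat16}, we show that a semi-conjugacy class is open and closed, and as there we rely on Ghys' approach to semi-conjugacy \cite{Ghys87}. We also borrow the principle that finitely many strict conditions survive a perturbation and can be chained along a geodesic. This goes back to Sullivan \cite{Sullivan} and is used in $C^0$ form in \cite{MMW}.

Our simplification is to use this principle only for a \emph{one-sided} estimate: perturbation cannot decrease a lifted rotation number. Passing to inverses turns the estimate into an equality, and a formula of Ghys then supplies the semi-conjugacy. Nothing has to contract, converge, or be independent of choices. So we need no automaton, quasi-geodesics or decomposition of the surface, and the whole stability argument (Proposition \ref{stability}) takes less than a page.

We assume only textbook facts about rotation numbers and cocompact Fuchsian groups, together with Theorem \ref{goldman}. As in \cite{Mann}, that theorem identifies the geometric representations by their Euler number and lists the components of $\Hom(\Gamma_g,\PSLk)$. The bound $k^{2g}+1$ does not depend on it.

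\boldhead{Outline}
Section \ref{background} fixes notation and Section \ref{strategy} explains the idea. Theorem \ref{rotrig} is proved in Section \ref{rotsec}. Theorems \ref{main} and \ref{semiconj} are deduced in Sections \ref{mainsec} and \ref{semisec}, essentially as in \cite{Mann}.

\section{Background}\label{background}

\subsection{Rotation numbers}

Let $S^1=\R/\Z$, let $T_\theta(x)=x+\theta$, and put $T=T_1$. The lifts of elements of $\Homeo_+(S^1)$ form the group $\Homeo_\Z(\R)$ of increasing homeomorphisms of $\R$ that commute with $T$. Both are topological groups under uniform convergence. Spaces of homomorphisms carry the topology of convergence on each element, or equivalently on generators.

The \emph{lifted rotation number} of $F\in\Homeo_\Z(\R)$ is $\rott(F)=\lim_{n\to\infty}F^n(x)/n$, for any $x\in\R$. Its class in $\R/\Z$ is the \emph{rotation number} $\rot$ of the circle map covered by $F$. The function $\rott$ is continuous, invariant under conjugation, and additive on commuting elements, and it satisfies
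\begin{equation}\label{displacement}
|F(x)-x-\rott(F)|\leq 1\qquad\text{for all }x\in\R.
\end{equation}
See \cite{Ghys01} for these facts.

\subsection{The Euler number}

Fix standard generators $a_1,b_1,\dots,a_g,b_g$ of $\Gamma_g$, with defining relation $\prod_i[a_i,b_i]=1$. Given $\rho:\Gamma_g\to\Homeo_+(S^1)$, choose lifts $A_i,B_i\in\Homeo_\Z(\R)$ of $\rho(a_i),\rho(b_i)$. The \emph{Euler number} is the integer $\euler(\rho)$ with
\[
[A_1,B_1]\cdots[A_g,B_g]=T^{\euler(\rho)}.
\]
It does not depend on the lifts. It is locally constant, because nearby circle maps have nearby lifts. Classically, the holonomy of a hyperbolic structure has Euler number $\pm(2g-2)$, and both signs occur.

\subsection{Geometric representations, cyclic covers}\label{geomsec}

Identify the circle on which $\PSL(2,\R)$ acts with $\R/\frac1k\Z$, and let $\tG\subset\Homeo_\Z(\R)$ be the group of all lifts of its elements to $\R$. This is the universal covering group of $\PSL(2,\R)$. The kernel of the covering is generated by the central element $z=T_{1/k}$, and $\PSLk=\tG/\langle T\rangle$.

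Let $\rho_0:\Gamma_g\to\PSLk$ be geometric, with projection $\nu:\Gamma_g\to\PSL(2,\R)$. Then $\nu(\Gamma_g)$ is a cocompact Fuchsian group, it acts minimally on the circle, and its nontrivial elements are hyperbolic. Let $\Lambda\subset\tG$ be the preimage of $\rho_0(\Gamma_g)$, so that $\Lambda/\langle T\rangle=\Gamma_g$. These three properties pass to $\Lambda$ as follows.

\begin{lemma}\label{facts}\leavevmode
\begin{enumerate}[i)]
\item $\Lambda$ is discrete, and $\tG=\Lambda K$ for some compact set $K$.
\item Every orbit of $\Lambda$ in $\R$ is dense.
\item There is a one-parameter subgroup $(f_t)$ of $\tG$, with $f_t(0)>0$ for $t>0$, such that each $\gamma\in\Lambda$ can be written
\[
\gamma=z^m\,uf_\ell u^{-1}\qquad\text{with } m\in\Z,\ u\in\tG,\ \ell\geq0.
\]
In this notation, $\rott(\gamma)=m/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The full preimage of $\nu(\Gamma_g)$ in $\tG$ is discrete and cocompact. It equals $\Lambda\langle z\rangle$, and $z^k\in\Lambda$, so $\Lambda$ has finite index in it.

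ii) Let $M$ be an orbit closure. Its boundary $\partial M$ is closed, nowhere dense and $\Lambda$-invariant. The same holds for $\bigcup_{j=0}^{k-1}z^j(\partial M)$, which is also $z$-invariant. This union projects to a proper closed invariant set for $\nu$, so it is empty. Hence $M=\R$.

iii) Choose a one-parameter group of hyperbolic elements of $\PSL(2,\R)$ that does not fix the image of $0$, and lift it to a one-parameter subgroup $(f_t)$ of $\tG$. This flow on $\R$ has fixed points, and $0$ is not one of them. So $\rott(f_t)=0$ and, after reversing time if necessary, $f_t(0)>0$ for $t>0$. Hyperbolic elements with equal translation lengths are conjugate in $\PSL(2,\R)$. Thus the image of $\gamma$ is conjugate to that of some $f_\ell$ with $\ell\geq0$, which gives the stated form. The last claim follows since $z$ is central.
\end{proof}

\section{Proof strategy for Theorem \ref{rotrig}}\label{strategy}

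The function $\phi_0:\tG\to\R$ given by $\phi_0(u)=u(0)$ is $\Lambda$-equivariant, and it increases along the flow $u\mapsto uf_t$. On the compact quotient $\Lambda\backslash\tG$, this flow is a finite cover of the geodesic flow of the surface.

For a perturbed action, we keep the values of $\phi_0$ on a fundamental domain and extend them equivariantly using the new action. (Bowden and Mann \cite{BM} begin their comparison of foliated bundles with an extension of this kind.) The resulting function need not be continuous. However, by compactness it still increases over every time interval of length at least $1$, and this bounds all lifted rotation numbers from below.

To reach the whole component, we must perturb not only $\rho_0$ but any action with the same lifted rotation numbers. We do this by first pulling $\phi_0$ back through a semi-conjugacy.

\section{Proof of Theorem \ref{rotrig}}\label{rotsec}

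By Theorem \ref{goldman}\,a), $\rho_0$ is geometric, and this is all we use about it. Keep the notation of Section \ref{geomsec}. Let $\A$ be the space of homomorphisms $\alpha:\Lambda\to\Homeo_\Z(\R)$ with $\alpha(T)=T$. Each $\alpha\in\A$ covers a representation $\bar\alpha:\Gamma_g\to\Homeo_+(S^1)$.

\begin{definition}
An element $\alpha\in\A$ is \emph{matched} if $\rott(\alpha(\gamma))=\rott(\gamma)$ for all $\gamma\in\Lambda$.
\end{definition}

The inclusion of $\Lambda$ is matched and covers $\rho_0$.

\subsection{From rotation numbers to semi-conjugacy}

The next lemma is a special case of results of Ghys \cite{Ghys87} and Matsumoto \cite{Mat86}, and the formula in its proof is that of Ghys.

\begin{lemma}\label{ghys}
If $\alpha$ is matched, there is a nondecreasing, uniformly continuous surjection $h:\R\to\R$ with $h\circ\alpha(\gamma)=\gamma\circ h$ for all $\gamma\in\Lambda$.
\end{lemma}

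\begin{proof}
Put
\[
h(x)=\sup_{\eta\in\Lambda}\ \eta^{-1}\big(\alpha(\eta)(x)\big).
\]
The maps $\eta^{-1}$ and $\alpha(\eta)$ have opposite lifted rotation numbers, so each term is at most $x+2$ by \eqref{displacement}. Thus $h$ is finite and nondecreasing. Writing $\eta^{-1}\alpha(\eta)\alpha(\gamma)=\gamma\,(\eta\gamma)^{-1}\alpha(\eta\gamma)$ shows that $h\circ\alpha(\gamma)=\gamma\circ h$. So the image of $h$ is $\Lambda$-invariant, and hence dense by Lemma \ref{facts}\,ii). A monotone map $\R\to\R$ with dense image is continuous and onto. The continuity is uniform because $h$ commutes with $T$.
\end{proof}

\subsection{A function increasing along the geodesic flow}

\begin{proposition}[\textbf{Stability}]\label{stability}
If $\alpha$ is matched, then so is every $\beta\in\A$ sufficiently close to $\alpha$.
\end{proposition}

\begin{proof}
Take $K$ and $(f_t)$ from Lemma \ref{facts}, and $h$ from Lemma \ref{ghys}. Set
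\begin{align*}
S&=\Lambda\cap\{c f_t d^{-1} : c,d\in K,\ 1\leq t\leq 2\},\\
\epsilon&=\min\{cf_t(0)-c(0) : c\in K,\ 1\leq t\leq2\}.
\end{align*}
The set $S$ is finite since $\Lambda$ is discrete, and $\epsilon>0$ by compactness. As $h$ is uniformly continuous and $h\circ\alpha(s)=s\circ h$, every $\beta$ close enough to $\alpha$ satisfies
\begin{equation}\label{close}
h\big(\beta(s)(x)\big)>s\big(h(x)\big)-\epsilon\qquad\text{for all } s\in S,\ x\in\R.
\end{equation}
We show that any such $\beta$ is matched.

Choose $D\subset K$ containing exactly one point of each coset $\Lambda u$. For each $c\in D$, choose a real number $\phi(c)$ with $h(\phi(c))=c(0)$. There is a unique extension $\phi:\tG\to\R$ such that
\begin{equation}\label{equivariant}
\phi(\gamma u)=\beta(\gamma)\big(\phi(u)\big)\qquad\text{for all }\gamma\in\Lambda,\ u\in\tG.
\end{equation}
We claim that
\begin{equation}\label{increasing}
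\phi(uf_t)>\phi(u)\qquad\text{for all } u\in\tG,\ t\geq1.
\end{equation}
Every $t\geq1$ is a sum of numbers in $[1,2]$, so we may assume $t\leq2$. By \eqref{equivariant}, and because each $\beta(\gamma)$ is increasing, we may also assume $u=c\in D$. Write $cf_t=sd$ with $s\in\Lambda$ and $d\in D$. Then $s\in S$, so \eqref{close} gives
\[
h\big(\phi(cf_t)\big)=h\big(\beta(s)(\phi(d))\big)>sd(0)-\epsilon=cf_t(0)-\epsilon\geq c(0)=h\big(\phi(c)\big).
\]
Since $h$ is nondecreasing, $\phi(cf_t)>\phi(c)$. This proves \eqref{increasing}.

Now let $\gamma\in\Lambda$, and write $\gamma=z^m uf_\ell u^{-1}$ as in Lemma \ref{facts}\,iii). Then $\gamma^{kn}u=T^{mn}uf_{kn\ell}$. For large $n$, the time $kn\ell$ is either $0$ or at least $1$, so \eqref{equivariant} and \eqref{increasing} give
\[
\beta(\gamma)^{kn}\big(\phi(u)\big)=\phi(uf_{kn\ell})+mn\geq\phi(u)+mn.
\]
Dividing by $kn$ and letting $n\to\infty$, we obtain $\rott(\beta(\gamma))\geq m/k=\rott(\gamma)$. This holds for every element of $\Lambda$, and applying it to $\gamma^{-1}$ gives the opposite inequality.
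\end{proof}

\subsection{Finishing the proof of Theorem \ref{rotrig}}\label{finish}

Let $Z=\{\bar\alpha:\alpha\text{ is matched}\}$. This set contains $\rho_0$, and all its members have the rotation numbers of $\rho_0$. It suffices to show that $Z$ is open and closed in $\Hom(\Gamma_g,\Homeo_+(S^1))$, for then $X\subset Z$.

Let $A_i,B_i\in\Lambda$ be lifts of $\rho_0(a_i),\rho_0(b_i)$. The central extension $\Lambda$ of $\Gamma_g$ has the presentation
\[
\Lambda=\Big\langle A_1,B_1,\dots,A_g,B_g,T\ \Big|\ T\text{ is central},\ \prod_i[A_i,B_i]=T^{\euler(\rho_0)}\Big\rangle.
\]
Hence if $\euler(\rho)=\euler(\rho_0)$, any choice of lifts of the maps $\rho(a_i),\rho(b_i)$ defines an element of $\A$ covering $\rho$.

Suppose that $\alpha$ is matched and $\rho$ is close to $\bar\alpha$. Then $\euler(\rho)=\euler(\bar\alpha)=\euler(\rho_0)$. Choosing lifts close to $\alpha(A_i),\alpha(B_i)$, we get $\beta\in\A$ close to $\alpha$ with $\bar\beta=\rho$. By Proposition \ref{stability}, $\rho\in Z$. So $Z$ is open.

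Suppose next that the $\alpha_n$ are matched and $\bar\alpha_n\to\rho$. By \eqref{displacement}, the sequences $\alpha_n(A_i)(0)$ and $\alpha_n(B_i)(0)$ are bounded. Along a subsequence they converge, and then $\alpha_n(A_i),\alpha_n(B_i)$ converge uniformly to lifts of $\rho(a_i),\rho(b_i)$. These lifts define $\alpha\in\A$ covering $\rho$, and $\alpha$ is matched because $\rott$ is continuous. So $Z$ is closed. \qed

\section{Proof of Theorem \ref{main}}\label{mainsec}

Geometric representations will account for $k^{2g}$ components. For one more, we use the following classical fact (compare \cite{EHN}).

\begin{lemma}\label{commutator}
For $0<\theta<1$, the translation $T_\theta$ is a commutator in $\Homeo_\Z(\R)$.
\end{lemma}

\begin{proof}
Let $x\in\R/\Z$ stand for the line in $\R^2$ at angle $\pi x$, and let $F$ be the lift of $\mathrm{diag}(\lambda,\lambda^{-1})$ fixing $0$. Then $T_sF$ covers a matrix of trace $(\lambda+\lambda^{-1})\cos\pi s$. Take $\lambda$ so large that this exceeds $2$ whenever $|s|\leq\theta/2$. On this interval $\rott(T_sF)$ is an integer depending continuously on $s$, so it is $0$. The maps $P=T_{-\theta/2}F$ and $T_\theta P=T_{\theta/2}F$ cover hyperbolic elements of equal trace. Hence $QPQ^{-1}=T^jT_\theta P$ for some $Q\in\Homeo_\Z(\R)$ and $j\in\Z$. Comparing lifted rotation numbers gives $j=0$, so $[Q,P]=T_\theta$.
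\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k>1$ divide $2g-2$, and put $n=\frac{2g-2}{k}$. Take a discrete faithful $\nu:\Gamma_g\to\PSL(2,\R)$ with Euler number $2g-2$. Any lifts $A_i,B_i\in\tG$ of $\nu(a_i),\nu(b_i)$ satisfy $\prod_i[A_i,B_i]=z^{2g-2}=T^n$, and so define a geometric representation into $\PSLk$ with Euler number $n$. Multiplying a lift by $z$ adds $1/k$ to its rotation number. We thus obtain $k^{2g}$ geometric representations, no two of which give all generators the same rotation numbers. By Theorem \ref{rotrig} they lie in $k^{2g}$ different components. By the same theorem and Lemma \ref{facts}\,iii), only rational rotation numbers occur in these components.

Since $0<n<g$ and $g\geq2$, there are $\theta_1,\dots,\theta_g\in(0,1)$ with sum $n$ and with $\theta_1$ irrational. By Lemma \ref{commutator}, write $T_{\theta_i}=[Q_i,P_i]$. Then $\prod_i[Q_i,P_i]=T^n$, so the circle maps covered by $Q_i,P_i$ define a representation with Euler number $n$. It sends $[a_1,b_1]$ to an irrational rotation, and therefore lies in a further component.

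Finally, let $k\geq1$, and suppose that $\rho_1,\rho_2:\Gamma_g\to\PSLk$ lie in one component of $\Hom(\Gamma_g,\Homeo_+(S^1))$. Their Euler numbers agree. If they are geometric, their rotation numbers agree too, by Theorem \ref{rotrig}. In either case, Theorem \ref{goldman}\,b) places them in one component of $\Hom(\Gamma_g,\PSLk)$.
\end{proof}

\begin{remark}
The 2013 version of \cite{Mann} obtains the last component from a representation of $\Gamma_{g-1}$ with Euler number $n$, which requires $g\geq3$. Lemma \ref{commutator} also covers $g=2$.
\end{remark}

\section{Semi-conjugate representations: Theorem \ref{semiconj}}\label{semisec}

A \emph{degree one monotone map} of $S^1$ is a map covered by a continuous nondecreasing map of $\R$ that commutes with $T$. We say that $\rho$ is \emph{semi-conjugate} to $\rho'$ if $h\circ\rho(\gamma)=\rho'(\gamma)\circ h$ for some such map $h$ and all $\gamma\in\Gamma_g$. As in \cite{Mann}, \emph{semi-conjugacy classes} are the classes of the equivalence relation that this generates.

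\begin{proof}[Proof of Theorem \ref{semiconj}]
We saw in Section \ref{finish} that $X\subset Z$. By Lemma \ref{ghys}, every member of $Z$ is semi-conjugate to $\rho_0$.

For the converse, it is enough to join $\rho$ to $\rho'$ by a path whenever $\rho$ is semi-conjugate to $\rho'$. Let $h$ be the semi-conjugacy, with lift $\tilde h$. For $0\leq t<1$, the map $(1-t)\,\mathrm{id}+t\tilde h$ covers a homeomorphism $h_t$ of $S^1$, and $h_t\rho h_t^{-1}$ is a path starting at $\rho$. As $t\to1$, the uniform distance satisfies
\[
\mathrm{dist}\big(h_t\rho(\gamma)h_t^{-1},\,\rho'(\gamma)\big)=\mathrm{dist}\big(h_t\rho(\gamma),\,\rho'(\gamma)h_t\big)\longrightarrow \mathrm{dist}\big(h\rho(\gamma),\,\rho'(\gamma)h\big)=0
\]
for each $\gamma$. So the path extends continuously to $t=1$, where it ends at $\rho'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bowden} J. Bowden, \emph{Contact structures, deformations and taut foliations}, Geom. Topol. 20 (2016), 697--746.

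\bibitem{BM} J. Bowden and K. Mann, \emph{$C^0$ stability of boundary actions and inequivalent Anosov flows}, arXiv:1909.02324.

\bibitem{CW} D. Calegari and A. Walker, \emph{Ziggurats and rotation numbers}, J. Mod. Dyn. 5 (2011), 711--746.

\bibitem{EHN} D. Eisenbud, U. Hirsch and W. Neumann, \emph{Transverse foliations of Seifert bundles and self homeomorphism of the circle}, Comment. Math. Helv. 56 (1981), 638--660.

\bibitem{Ghys87} \'E. Ghys, \emph{Groupes d'hom\'eomorphismes du cercle et cohomologie born\'ee}, Contemp. Math. 58, Part III (1987), 81--106.

\bibitem{Ghys01} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. 47 (2001), 329--407.

\bibitem{Goldman} W. Goldman, \emph{Topological components of spaces of representations}, Invent. Math. 93 (1988), 557--607.

\bibitem{Kim} S. Kim, \emph{Local $C^0$-semi-rigidity of meandering-hyperbolic actions}, arXiv:2607.22216.

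\bibitem{Mann} K. Mann, \emph{Components of spaces of surface group representations}, arXiv:1309.2905 (2013). Published as \emph{Spaces of surface group representations}, Invent. Math. 201 (2015), 669--710.

\bibitem{MMW} K. Mann, J. F. Manning and T. Weisman, \emph{Stability of hyperbolic groups acting on their boundaries}, arXiv:2206.14914.

\bibitem{Mat86} S. Matsumoto, \emph{Numerical invariants for semiconjugacy of homeomorphisms of the circle}, Proc. Amer. Math. Soc. 98 (1986), 163--168.

\bibitem{Mat87} S. Matsumoto, \emph{Some remarks on foliated $S^1$ bundles}, Invent. Math. 90 (1987), 343--358.

\bibitem{Mat16} S. Matsumoto, \emph{Basic partitions and combinations of group actions on the circle: a new approach to a theorem of Kathryn Mann}, Enseign. Math. 62 (2016), 15--47.

\bibitem{Milnor} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. 32 (1958), 215--223.

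\bibitem{Sullivan} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II: structural stability implies hyperbolicity for Kleinian groups}, Acta Math. 155 (1985), 243--260.

\end{thebibliography}

\end{document}
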